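\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\EE{\mathbb{E}}\def\PP{\mathbb{P}}\def\RR{\mathbb{R}}\def\CC{\mathbb{C}}
\def\eps{\varepsilon}\def\cD{\mathcal{D}}\def\cV{\mathcal{V}}
\def\cE{\mathcal{E}}\def\cF{\mathcal{F}}\def\cL{\mathcal{L}}\def\cN{\mathcal{N}}
\def\fa{\mathfrak{a}}\def\fB{\mathfrak{B}}\def\fm{\mathfrak{m}}
\def\bX{\mathbf{X}}\def\bP{\mathbf{P}}\def\bI{\mathbf{I}}\def\bk{\mathbf{k}}
\def\bb{\boldsymbol{\beta}}\def\bs{\boldsymbol{\sigma}}\def\bka{\boldsymbol{\kappa}}
\def\dn{\partial_{\mathbf n}}
\def\tF{\widetilde F}\def\tG{\widetilde G}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Wave propagation in waveguides with nonsmooth random boundaries}
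\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the long range diffusion limit for waves in a waveguide with small random perturbations of its sound soft walls, with no smoothness assumption and no forward scattering approximation. The wall displacement is bounded, stationary and strongly mixing at an integrable rate, and the cross-section has any dimension. After a deterministic renormalization of the modal wavenumbers, the forward and backward mode amplitudes follow an explicit linear stochastic equation. For two dimensional waveguides we find the order of the renormalization for every such wall, and give a necessary and sufficient condition for it to agree with second order perturbation theory.
\end{abstract}

\section{Introduction}
Let $\cD\subset\RR^d$, $d\ge1$, be the cross-section of a waveguide whose axis is the range direction $z$. A pressure wave of frequency $\omega$ solves
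\begin{equation}\label{helm}
\big[\partial_z^2+\Delta_x+q(x)\big]u(x,z)=0,\qquad q(x)=\omega^2/c^2(x),
\end{equation}
and vanishes on the walls. These are obtained from $\partial\cD\times\RR$ by a normal displacement $\eps\nu$, where $\nu$ is random and $\eps\ll1$. We want the statistics of $u$ at ranges of order $\eps^{-2}$.

For $d=1$, Alonso, Borcea and Garnier \cite[Theorem 4.2]{ABG} showed that the forward mode amplitudes converge to a Markov diffusion. They assume that $\nu$ has two bounded derivatives and is $\varphi$-mixing with $\varphi^{1/2}$ integrable, and they discard the backward modes. The smoothness is tied to their method, because straightening the walls puts $\nu''$ in the equations. The extensions to three dimensions \cite{BG}, to open waveguides \cite{Go} and to turning points \cite{BGW} also use smooth walls and forward scattering. Backscattering is included in \cite{GS} for internal inhomogeneities, and a diffusion limit with evanescent channels is proved in \cite{SV} for lattice strips with independent disorder. Step-like walls have been studied numerically and by formal expansions \cite{Do}, but we know of no limit theorem for them.

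Our first result, Theorem \ref{main}, removes both the smoothness and the forward scattering approximation. It concerns the exact solution of \eqref{helm}, for every $d$, under a weaker mixing condition. The only regularity required is that the waveguide be an open set, so fractal walls, steps and slits are allowed. Roughness at small scales has just one effect: it replaces the wavenumbers $\beta_j$ by deterministic numbers $\beta_j^\eps$.

This renormalization cannot be avoided. Our second result, Theorem \ref{disp}, gives for $d=1$ matching upper and lower bounds on $\beta_j-\beta_j^\eps$. It also identifies exactly the walls for which the amplitudes are tight without renormalization, and those for which second order perturbation theory gives the right phase. We do not treat Neumann walls or unbounded $\nu$.

Section \ref{ideal} fixes the notation for straight walls. In section \ref{rand} we reduce \eqref{helm} to an exact system of differential equations for the propagating modes. Its long range limit is in section \ref{limit}, and the wavenumbers are estimated in section \ref{net}. Section \ref{sum} is a summary, and the longer proofs are in the appendices.

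We do not expand the equation in straightened coordinates. Instead we enclose the waveguide in a cylinder and eliminate the evanescent field by minimizing its energy. This is a Schur complement, followed by a linear center manifold reduction in the spirit of \cite{Ki}. The first order term is Hadamard's formula, studied for nonsmooth domains in \cite{Ko}. The diffusion approximation goes back to \cite{PK}; the version needed here is proved by Lindeberg's method and an Ottaviani inequality, as used for mixing sequences in \cite{OY}. The role of Lipschitz envelopes in section \ref{net} is suggested by the estimates of half-plane capacity in \cite{LLN,RW}.

\section{Ideal waveguides}\label{ideal}
The domain $\cD$ is bounded, connected and smooth, with outer normal $\mathbf n$, and $q$ is smooth and positive near $\overline\cD$. Let $\lambda_1\ge\lambda_2\ge\dots$ be the Dirichlet eigenvalues of $\Delta_x+q$, with real orthonormal eigenfunctions $\phi_j$. As in \cite{ABG}, zero is not an eigenvalue and the $N\ge1$ positive eigenvalues are simple. Simplicity is automatic for $d=1$. Put $\beta_j=\sqrt{\lambda_j}$ for $j\le N$.

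We label backward modes by negative indices. For $m\in\{\pm1,\dots,\pm N\}$ let
\[
\sigma_m=\operatorname{sgn}m,\qquad \beta_m=\sigma_m\beta_{|m|},\qquad \phi_m=\phi_{|m|},\qquad
u_m=|\beta_m|^{-1/2}\phi_m(x)e^{i\beta_mz}.
\]
The corresponding diagonal matrices are $\bs$ and $\bb$.

Fix a small $\gamma>0$, with $\gamma^2<|\lambda_{N+1}|$. A solution of \eqref{helm} in an open set $\Omega$ is \emph{tempered} if $e^{-\gamma|z|}u\in H^1_0(\Omega)$. In a straight half of a waveguide, a tempered solution is $\sum a_mu_m$ plus an evanescent part that decays at infinity. Its flux there is $\sum\sigma_m|a_m|^2$. Functions are extended by zero outside their domains. The constants $c_0,C_0>0$, and those implied by $\lesssim$, are deterministic and independent of $\eps$.

\section{Waveguides with randomly perturbed boundaries}\label{rand}
Let $\nu:\partial\cD\times\RR\to[-M,M]$ be random. Near the wall write $x=s+t\mathbf n(s)$ with $s\in\partial\cD$. The perturbed waveguide $\Omega^\eps$ is given there by $t<\eps\nu(s,z)$. We make three assumptions.
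\begin{itemize}
\item[(H1)] $\nu$ is lower semicontinuous. Equivalently, $\Omega^\eps$ is open.
\item[(H2)] $\nu$ is stationary in $z$, and $\EE\nu(s,z)=0$.
\item[(H3)] $\int_0^\infty\alpha(t)\,dt<\infty$, where $\alpha(t)$ is the supremum of $|\PP(E\cap E')-\PP(E)\PP(E')|$ over $E\in\cF_{(-\infty,0]}$ and $E'\in\cF_{[t,\infty)}$.
\end{itemize}
Here $\cF_I$ is generated by the minima of $\nu$ over compact subsets of $\partial\cD\times I$. For continuous $\nu$ it is the usual $\sigma$-algebra. Since $\alpha\le\varphi\le\varphi^{1/2}$, the assumptions of \cite{ABG} imply ours. We use (H3) through Ibragimov's inequality \cite{Ib}: complex random variables bounded by one, and measurable for $\cF_{(-\infty,z]}$ and $\cF_{[z+t,\infty)}$ respectively, have covariance at most $16\alpha(t)$ in modulus.

The waveguide $\Omega^\eps_L$ with a finite random section is obtained by replacing $\nu$ by $0$ for $z\notin[0,L/\eps^2]$, and by $\min(\nu,0)$ at the two end points. A tempered solution in $\Omega_L^\eps$ has amplitudes $a^{\rm left},a^{\rm right}\in\CC^{2N}$ in the two straight parts. The \emph{scattering problem} is to find one with
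\begin{equation}\label{scat}
a_j^{\rm left}=a_{j,o},\qquad a_{-j}^{\rm right}=0,\qquad j=1,\dots,N,
\end{equation}
where the incident amplitudes $a_{j,o}$ are given.

\subsection{Wave decomposition}
Let $\cD^\pm$ be obtained by moving $\partial\cD$ by $\pm M\eps$ along $\mathbf n$. The rest of this section is deterministic. Its estimates are uniform over small $\eps$ and over all open sets $\Omega$ with
\[
\cD^-\times\RR\subset\Omega\subset\cD^+\times\RR .
\]
Let $y$ be the distance to $\partial\cD^+$, and let $\Lambda=\cD^+\setminus\cD^-$ be the layer $y\le2M\eps$. With $h=M-\nu$, the waveguide $\Omega^\eps$ is given by $y>\eps h$. We denote by $\phi_j^+$ and $k_j$, $j\le N$, the eigenfunctions and wavenumbers of $\cD^+$. They depend smoothly on $\eps$. Put $k_{-j}=-k_j$ and $\bk=\diag(k_m)$.

For $U:\RR\to\CC^N$ let $JU=\sum U_j(z)\phi_j^+(x)$. Let $\cV$ be the space of $v\in H_0^1(\cD^+\times\RR)$ that are orthogonal to $\phi_1^+,\dots,\phi_N^+$ on almost every cross-section, and let $\cV_\Omega=\cV\cap H^1_0(\Omega)$. The form
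\[
\fa(u,v)=\int_{\cD^+\times\RR}\big(\nabla u\cdot\nabla\bar v-qu\bar v\big)
\]
vanishes on pairs $(JU,v)$ with $v\in\cV$. Appendix \ref{apA} shows that, for $w\in H^1(\cD^-)$,
\begin{equation}\label{coer0}
\int_{\cD^-}(|\nabla_x w|^2-q|w|^2)\ge c_0\|w\|^2_{H^1(\cD^-)}-C_0\int_{\partial\cD^-}|w|^2-C_0\sum_{j\le N}\Big|\int_{\cD^-}w\phi_j^+\Big|^2,
\end{equation}
and that, for $v\in\cV$ and almost every $z$,
\begin{equation}\label{coer}
\int_{\cD^+}(|\nabla v|^2-q|v|^2)\ge(1-C_0\eps)\int_\Lambda|\nabla v|^2+c_0\int_{\cD^-}(|\nabla v|^2+|v|^2).
\end{equation}
Thus $\fa$ is coercive on $\cV$.

The function $JU$ does not vanish on the wall of $\Omega$, but it is cheap to correct. Fix $\xi_l\in C_c^\infty(\cD)$, uniformly smooth and supported away from $\partial\cD$, with $\int\xi_l\phi_j^+=\mathbf 1_{j=l}$. Let $\psi_j$ be $\phi_j^+$ times a cutoff in $y/\eps$ that equals one for $y\le3M\eps$, minus the combination of the $\xi_l$ that makes it orthogonal to all $\phi_l^+$. Then $\|\psi_j\|_{L^2}\lesssim\eps^{3/2}$ and $\|\nabla\psi_j\|_{L^2}\lesssim\eps^{1/2}$. For $U\in H^1$, the function $S_0U=-\sum U_j\psi_j$ lies in $\cV$, and $JU+S_0U\in H_0^1(\Omega)$.

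\subsection{Elimination of the evanescent modes}
Let $H_\vartheta$ be the space with norm $\|U\|_\vartheta=\|e^{-\vartheta|z|}U\|_{H^1}$, and let $H'_\vartheta$ be the antidual of $H_{-\vartheta}$. We also use the weaker norm
\[
|U|_\vartheta=\|e^{-\vartheta|z|}U\|_{L^2}+\eps\|e^{-\vartheta|z|}U'\|_{L^2}.
\]
The next lemma is proved in appendix \ref{apA}.

\begin{lemma}\label{red}
Let $\vartheta\in\{0,\gamma,2\gamma\}$.
\begin{enumerate}
\item[(i)] For $U\in H_\vartheta$ there is a unique $SU\in S_0U+e^{\vartheta|z|}\cV_\Omega$ such that $\fa(SU,w)=0$ for all $w\in\cV_\Omega$ of bounded support. With $W(U,\Phi)=\fa(SU,S_0\Phi)$,
\[
\|SU\|_\vartheta\lesssim\eps^{1/2}|U|_\vartheta,\qquad |W(U,\Phi)|\lesssim\eps|U|_\vartheta|\Phi|_{-\vartheta}.
\]
We also view $W$ as an operator from $H_\vartheta$ to $H'_\vartheta$.
\item[(ii)] The tempered solutions in $\Omega$ are the functions $u=JU+SU$ with $U\in H_\gamma$ and
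\begin{equation}\label{nonloc}
U_j''+k_j^2U_j=(WU)_j,\qquad j=1,\dots,N.
\end{equation}
\item[(iii)] If $\Omega$ and $\hat\Omega$ coincide for $|z|<r$, then $\|W-\hat W\|_{H_\gamma\to H'_{2\gamma}}\lesssim\eps e^{-\gamma r}$.
\item[(iv)] Let $\Omega=\Omega^\eps$ for a fixed realization of $\nu$. Let $U_\eps$ and $\Phi_\eps$ be bounded in $H_\gamma$ and converge in $L^2_{\rm loc}$ to $U$ and $\Phi$, with $\Phi_\eps$ supported in a fixed interval. Then
\[
\frac1\eps W(U_\eps,\Phi_\eps)\to\sum_{j,l}\int_\RR\int_{\partial\cD}h\,\dn\phi_j\,\dn\phi_l\,U_l\bar\Phi_j\,ds\,dz .
\]
\end{enumerate}
\end{lemma}

\subsection{An exact system for the propagating modes}
Equation \eqref{nonloc} is nonlocal, and $U'$ need not have point values. We therefore define the amplitudes by local averages. Let $e_m(z)$ be $|k_m|^{-1/2}e^{ik_mz}$ times the $|m|$-th basis vector of $\CC^N$. Take a real $\chi_0\in C_c^\infty(-1,1)$ of integral one, and set $\chi=\prod_{m<n}\big(1+(k_m-k_n)^{-2}\partial_z^2\big)\chi_0$. Then
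\begin{equation}\label{chi}
\int\chi(t)e^{i(k_n-k_m)t}dt=\mathbf 1_{m=n}.
\end{equation}
The amplitudes of $u=JU+SU$ at range $z$ are
\[
\bX_m(z)=\frac1{2i\sigma_m}\int\chi(t)\big[\bar e_m(t)\cdot U'(z+t)-\bar e_m'(t)\cdot U(z+t)\big]dt .
\]
For $U=\sum a_ne_n$ this gives $\bX(0)=a$. With $\Theta(t)=\int_t^\infty\chi$, define
\begin{equation}\label{R}
Rf(z)=\sum_m\frac{e_m(z)}{2i\sigma_m}\int\big[\mathbf 1_{t<z}-\Theta(t)\big]\,\bar e_m(t)\cdot f(t)\,dt .
\end{equation}
By variation of constants, $U=Rf$ solves $U_j''+k_j^2U_j=f_j$ and has $\bX(0)=0$. The kernel of $R$ is $[\mathbf 1_{t<z}-\Theta(t)]\sin(k_j(z-t))/k_j$. It is Lipschitz in $t$ and vanishes outside the convex hull of $z$ and $[-1,1]$. Writing $f=f_0+f_1'$ with $e^{-\vartheta|z|}f_0$ and $e^{-\vartheta|z|}f_1$ in $L^2$, we see that $R:H'_\vartheta\to H_\vartheta$ is bounded for $\vartheta=\gamma,2\gamma$. Hence $\|RW\|\lesssim\eps$ on these spaces, and we can set
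\begin{equation}\label{A}
A_{mn}=\frac1{2i\sigma_m}W\big((\bI-RW)^{-1}e_n,\chi e_m\big).
\end{equation}
Let $A(z)$ be this matrix for the translate of $\Omega$ that brings range $z$ to the origin.

\begin{proposition}\label{ode}
For each $z$, the map $u\mapsto\bX(z)$ is a bijection from the tempered solutions in $\Omega$ onto $\CC^{2N}$, and
\begin{equation}\label{X}
\bX'(z)=\big(i\bk+A(z)\big)\bX(z),\qquad |A(z)|\lesssim\eps .
\end{equation}
If $\Omega$ and $\hat\Omega$ coincide on the ranges $(z-r,z+r)$, then $|A(z)-\hat A(z)|\lesssim\eps e^{-\gamma r}$. Moreover, on the ranges $(z-1,z+1)$,
\begin{equation}\label{field}
\Big\|u-\sum_m\bX_m(z)e^{-i\beta_mz}u_m\Big\|_{H^1}\lesssim\eps^{1/2}|\bX(z)|.
\end{equation}
\end{proposition}

\begin{proof}
By translation we may take $z=0$. The function $U$ solves \eqref{nonloc} exactly when $U-RWU$ solves the free equation. These two functions have the same amplitudes at $0$, so the solutions are $U=(\bI-RW)^{-1}\sum\bX_n(0)e_n$. Differentiating the definition of $\bX_m$ gives
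\[
\bX_m'(0)=ik_m\bX_m(0)+(2i\sigma_m)^{-1}W(U,\chi e_m),
\]
which is \eqref{X}. Solutions for two domains with the same $\bX(0)$ satisfy $U-\hat U=(\bI-RW)^{-1}R(W-\hat W)\hat U$ in $H_{2\gamma}$, so Lemma \ref{red}(iii) gives the bound on $A-\hat A$. Finally, \eqref{field} follows from Lemma \ref{red}(i) and $\|\phi_j^+-\phi_j\|_{H^1}\lesssim\eps^{1/2}$.
\end{proof}

\section{The long range limit}\label{limit}
\subsection{Renormalized wavenumbers}
Take $\Omega=\Omega^\eps$, so that $A(z)$ is stationary. Expanding the inverse in \eqref{A} gives $A=A^{(1)}+A^{(2)}+O(\eps^3)$, with terms linear and quadratic in $W$.

By stationarity, the distribution $\EE We_n$ is a constant vector times $e^{ik_nz}$. So \eqref{chi} shows that $\EE A^{(1)}$ is diagonal. Let $v_m=Se_m$. The field $e^{-ik_mz}v_m$ is stationary, and $W(e_m,\chi e_m)=\fa(v_m,\chi v_m)$ because $\chi(v_m-S_0e_m)\in\cV_\Omega$. The term with $\chi'$ has mean zero. Therefore
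\begin{equation}\label{w}
\EE A^{(1)}_{mm}=\frac{w_m}{2i\sigma_m},\qquad w_m=w_{-m}=\EE\int_{\cD^+\times(0,1)}\big(|\nabla v_m|^2-q|v_m|^2\big).
\end{equation}

Next define the coupling coefficients
\begin{equation}\label{C}
C_{mn}(z)=\frac1{2\sqrt{|\beta_m\beta_n|}}\int_{\partial\cD}\nu(s,z)\,\dn\phi_m\,\dn\phi_n\,ds,\qquad
B_{mn}(z)=i\sigma_mC_{mn}(z)e^{i(\beta_n-\beta_m)z}.
\end{equation}
Let $C^0$ and $B^0$ be the same expressions with $M$ in place of $\nu$, and put $F_\eps=(A-\EE A)/\eps$. In limits, $\chi$ and $\Theta$ are taken at $\eps=0$. Lemma \ref{red}(iv) gives, boundedly and for each realization,
\begin{align}
e^{-i\bb z}F_\eps(z)e^{i\bb z}&\to\int\chi(t)B(z+t)\,dt,\label{Flim}\\
\eps^{-2}A^{(2)}(0)&\to\iint\chi(z)\big[\mathbf 1_{t<z}-\Theta(t)\big](B-B^0)(z)(B-B^0)(t)\,dt\,dz.\label{Glim}
\end{align}
For \eqref{Glim} the lemma is used twice. Testing with the kernel of $R$ shows that $RWe_n/\eps$ converges pointwise. Being bounded in $H_\gamma$, it can then serve as $U_\eps$.

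Let
\[
\rho_m(\tau)=\EE[B(\tau)B(0)]_{mm},\qquad \rho_m^0(\tau)=[B^0(\tau)B^0(0)]_{mm},\qquad \Xi(\tau)=\int\chi(z)\Theta(z-\tau)dz .
\]
By (H3), $\rho_m$ is integrable. The mean of the $m$-th diagonal entry of the limit in \eqref{Glim} is $\int(\rho_m+\rho_m^0)(\mathbf 1_{\tau>0}-\Xi)d\tau$. The function $\mathbf 1_{\tau>0}-\Xi$ is real, odd and compactly supported, while $\rho^0_m(-\tau)=\overline{\rho^0_m(\tau)}=\rho^0_{-m}(\tau)$. So the numbers
\begin{align*}
\delta_m&=-i\int\rho_m^0(\mathbf 1_{\tau>0}-\Xi)\,d\tau,\\
\Delta_m&=\operatorname{Im}\int_0^\infty\rho_m\,d\tau=\sum_l\sigma_m\sigma_l\int_0^\infty\EE[C_{ml}(\tau)C_{ml}(0)]\sin\big((\beta_m-\beta_l)\tau\big)d\tau
\end{align*}
are real and odd in $m$, and $\delta_m$ does not depend on $\nu$. We define
\begin{equation}\label{beta}
\beta_m^\eps=k_m-\tfrac12\sigma_mw_m+\eps^2(\delta_m+\Delta_m),\qquad \kappa_m^\eps=\eps^{-2}(\beta_m^\eps-\beta_m).
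\end{equation}
Hadamard's formula gives $k_j=\beta_j+\eps C^0_{jj}+O(\eps^2)$, and Lemma \ref{red}(iv) gives $w_j=2\eps C^0_{jj}+o(\eps)$. Hence $\beta_m^\eps=\beta_m+o(\eps)$. Equation \eqref{X} becomes
\begin{equation}\label{X2}
\bX'=\big(i\bb^\eps+\eps F_\eps(z)+\eps^2G_\eps\big)\bX,
\end{equation}
where $G_\eps$ is deterministic and converges to a matrix $G$ with
\begin{equation}\label{G}
G_{mm}=\int\rho_m(\mathbf 1_{\tau>0}-\Xi)\,d\tau-i\Delta_m .
\end{equation}

\subsection{The diffusion process}
Let $Y(z)$ be the Brownian motion in Hermitian $2N\times2N$ matrices with
\begin{equation}\label{Y}
\EE\big[Y_{mn}(1)\overline{Y_{m'n'}(1)}\big]=\mathbf 1_{\beta_n-\beta_m=\beta_{n'}-\beta_{m'}}\int_\RR\EE[C_{mn}(t)C_{m'n'}(0)]e^{i(\beta_n-\beta_m)t}dt .
\end{equation}
It exists because this is the limit covariance of $\eps\int_0^{1/\eps^2}C_{mn}(t)e^{i(\beta_n-\beta_m)t}dt$. Let $\bP^\eps(z,z_0)$ be the propagator of the Stratonovich equation
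\begin{equation}\label{sde}
da=i\bs\circ dY^\eps\,a,\qquad dY^\eps=e^{-i\bka^\eps z}\,dY\,e^{i\bka^\eps z},\qquad\bka^\eps=\diag(\kappa^\eps_m).
\end{equation}
By \eqref{Y}, its It\^o drift is $\diag(\operatorname{Re}\int_0^\infty\rho_m)$. It conserves the flux $\sum\sigma_m|a_m|^2$. Hence the linear problem
\begin{equation}\label{bvp}
a(z)=\bP^\eps(z,0)a(0),\qquad a_j(0)=a_{j,o},\quad a_{-j}(L)=0,\quad j=1,\dots,N,
\end{equation}
has only the zero solution when $a_o=0$, and so is uniquely solvable.

\begin{theorem}\label{main}
Assume (H1)--(H3) and let $L>0$. For all sufficiently small $\eps$ and every realization, the scattering problem \eqref{scat} has a unique solution $u$. There are continuous amplitudes $a^\eps:[0,L]\to\CC^{2N}$ such that, for $0\le z_0\le L/\eps^2$,
\[
\Big\|u-\sum_m\frac{a_m^\eps(\eps^2z_0)}{\sqrt{|\beta_m|}}\,\phi_m(x)e^{i\beta_m^\eps z}\Big\|_{H^1(|z-z_0|<1)}\lesssim\eps^{1/2}|a^\eps(\eps^2z_0)|,
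\]
and
\begin{equation}\label{ends}
a^{\rm left}=(\bI+O(\eps))\,a^\eps(0),\qquad a^{\rm right}=(\bI+O(\eps))\,e^{i\bka^\eps L}a^\eps(L).
\end{equation}
The laws of $a^\eps$ are tight in $C([0,L];\CC^{2N})$. Their Prokhorov distance to the law of the solution of \eqref{bvp} tends to zero as $\eps\to0$.
\end{theorem}

The probabilistic part of the proof is the next proposition, proved in appendix \ref{apB}. A tilde denotes the rotated matrix, as in $\tF(z)=e^{-i\bb^\eps z}F_\eps(z)e^{i\bb^\eps z}$.

\begin{proposition}\label{da}
Let $P(z,z_0)$ be the propagator of $P'=(\eps\tF+\eps^2\tG)P$. The processes $P(\cdot/\eps^2,0)$ and $\bP^\eps(\cdot,0)$ are tight in $C([0,L];GL(2N,\CC))$. If both converge in law along a sequence $\eps\to0$, their limits are the same.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\bX$ and $A_L$ refer to $\Omega^\eps_L$, and put $a^\eps(z)=e^{-i\bb^\eps z/\eps^2}\bX(z/\eps^2)$. The field estimate follows from \eqref{field}.

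Let $A_0$ be the constant matrix \eqref{A} of the ideal waveguide. The amplitude vectors at $z=0$ of the modes $u_m$ are the columns of a matrix $\Pi=\bI+O(\eps)$, and $i\bk+A_0=\Pi\, i\bb\,\Pi^{-1}$. For $z<0$ we have $|A_L-A_0|\lesssim\eps e^{-\gamma|z|}$. So $e^{-i\bb z}\Pi^{-1}\bX(z)$ solves a linear equation whose coefficient has integral $O(\eps)$ over $z<0$. Its limit at $-\infty$ is $a^{\rm left}$. The right end is similar, which proves \eqref{ends}.

In particular, $a^{\rm left}$ parametrizes the tempered solutions. Testing \eqref{helm} with $u$ times a cutoff in $z$ shows that the left and right fluxes agree. Thus \eqref{scat} with $a_o=0$ forces $a^{\rm left}=0$. Existence and uniqueness follow.

Proposition \ref{ode} also gives $\int_0^{L/\eps^2}|A_L-A|\,dz\lesssim\eps$. Write $a^\eps(\eps^2z)=P(z,0)Q(z)a^\eps(0)$. Then $Q'=P^{-1}(\widetilde A_L-\widetilde A)PQ$. The suprema of $|P^{\pm1}|$ are tight, so $Q\to\bI$ uniformly, in probability. By \eqref{ends}, $a^\eps$ solves \eqref{bvp} with $PQ$ in place of $\bP^\eps$ and with $O(\eps)$ perturbations of the two boundary conditions. The solution depends continuously on these data near any propagator that conserves flux. Proposition \ref{da}, applied along subsequences, completes the proof.
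\end{proof}

\subsection{Discussion}
\begin{enumerate}
\item Suppose there are no accidental resonances: for $m\ne n$, the equality $\beta_n-\beta_m=\beta_{n'}-\beta_{m'}$ holds only for $(m',n')=(m,n)$ or $(-n,-m)$. Then the law of $Y^\eps$ is that of $Y$. So $a^\eps$ \emph{converges in distribution} to the solution of $da=i\bs\circ dY\,a$ with the boundary conditions in \eqref{bvp}. In particular, the limit law of the reflected and transmitted powers depends on $\nu$ only through its covariance, however rough the wall is.
\item If also the spectral density of $C_{jl}$ vanishes at $\beta_j+\beta_l$ for all $j,l$, then $Y_{j,-l}=0$ and there is no reflection in the limit. For $d=1$ and independent walls, \eqref{Y} then gives the coefficients $\Gamma^{(c)}_{jl}=\EE|Y_{jl}(1)|^2$, $j\ne l$, and $\Gamma^{(0)}_{jl}=\EE[Y_{jj}(1)Y_{ll}(1)]$ of \cite{ABG}. The deterministic phase drift is contained in $\beta_j^\eps$. It need not equal the drift in \cite{ABG}, since the terms with $l<0$ in $\Delta_j$ survive in this case.
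\item Without renormalization, as in \cite{ABG}, the amplitudes are $e^{i\kappa_m^\eps z}a_m^\eps(z)$. If $a_{j,o}\ne0$, the $j$-th one is tight exactly when $\kappa_j^\eps$ is bounded. If $\bka^\eps\to\bka$, they converge in distribution to the solution of $da=i\bka a\,dz+i\bs\circ dY\,a$ with the same boundary conditions, whether or not there are resonances.
\end{enumerate}

\section{Estimation of net dispersion}\label{net}
It remains to decide when $\kappa_j^\eps$ is bounded, and what its limit is. We take $d=1$ and $\cD=(0,X)$, so that $\nu$ is a pair of processes indexed by $s\in\{0,X\}$. For a stationary pair $f$ let
\[
[f]^2=\sum_s\int_{-1}^1\frac{\EE|f(s,t)-f(s,0)|^2}{t^2}\,dt .
\]
Thus $[\nu]<\infty$ means that $|p|$ is integrable against the power spectral density of each wall. The largest $\lambda$-Lipschitz minorant of $\nu$, and its scaled distance to $\nu$, are
\[
\nu^\lambda(s,z)=\min_t\big(\nu(s,z+t)+\lambda|t|\big),\qquad \fm(\lambda)=\lambda\sum_s\EE(\nu-\nu^\lambda)(s,0).
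\]

A stationary field is a function of $\nu$ that commutes with translations in $z$. Let $\cE_j(f)$ be the minimum of
\begin{equation}\label{B0}
\fB_0(V)=\EE\int_{\cD\times(0,1)}\big(|\partial_xV|^2+|(\partial_z+i\beta_j)V|^2-q|V|^2\big)
\end{equation}
over stationary fields $V$ that are orthogonal to $\phi_1,\dots,\phi_N$ on cross-sections and equal $f\,\dn\phi_j$ on the walls. For bounded $f$, the trace theorem shows that such fields of finite energy exist exactly when $[f]<\infty$. By \eqref{coer0} at $\eps=0$, the minimizer is then unique and linear in $f$, and its mean square $H^1$ norm is $\lesssim[f]^2+\EE|f|^2$.

\begin{theorem}\label{disp}
Assume (H1)--(H3) and $d=1$. For each $j=1,\dots,N$ the following hold.
\begin{enumerate}
\item[(i)] For small $\eps$, with $\lambda=1/\eps$,
\[
c_0\big(\fm(\lambda)+[\nu^\lambda]^2\big)-C_0\ \le\ \frac{\beta_j-\beta_j^\eps}{\eps^2}\ \le\ C_0\big(\fm(\lambda)+[\nu^\lambda]^2+1\big).
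\]
\item[(ii)] If $[\nu]=\infty$, then $\kappa_j^\eps\to-\infty$. If $[\nu]<\infty$, then $\kappa_j^\eps$ is bounded as $\eps\to0$ if and only if $\fm(\lambda)$ is bounded as $\lambda\to\infty$.
\item[(iii)] Let $[\nu]<\infty$ and $\kappa_j=\Delta_j-\cE_j(\nu)/(2\beta_j)$. Then $\limsup\kappa_j^\eps\le\kappa_j$, and $\kappa_j^\eps\to\kappa_j$ if and only if $\fm(\lambda)\to0$.
\end{enumerate}
\end{theorem}

The proof is in appendix \ref{apC}. The number $\kappa_j$ is the quadratic term of formal perturbation theory for rough walls (see \cite{BF}): $\Delta_j$ comes from the propagating modes and $\cE_j$ from the evanescent ones. Three examples show the possible behaviors.

\emph{H\"older walls.} Let $\nu$ be uniformly H\"older with exponent $H\in(1/2,1)$. Then $[\nu]<\infty$ and $\nu-\nu^\lambda\lesssim\lambda^{-H/(1-H)}$, so $\fm\to0$ and $\kappa_j^\eps\to\kappa_j$. No renormalization is needed. This class contains the walls of \cite{ABG}.

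\emph{Steps.} Let $\nu$ switch between $\pm M$ at Poisson points. Then $\fm$ is bounded. The mean square increment of $\nu^\lambda$ is $O(\lambda t^2)$ for $|t|\lesssim1/\lambda$, and of order $|t|$ for larger $|t|\le1$. Hence $\beta_j-\beta_j^\eps$ is of exact order $\eps^2\log(1/\eps)$. Without renormalization, the amplitude of an excited mode has no limit.

\emph{Slits.} Let $\nu=-M$ at Poisson points and $\nu=0$ elsewhere. Then $[\nu]=0$ and $\kappa_j=0$, but $\fm$ has a positive finite limit. So $\kappa_j^\eps$ is bounded and does not tend to $\kappa_j$. The covariance of the wall therefore does not determine the dispersion.

\section{Summary}\label{sum}
For bounded, stationary, sound soft walls with an integrable mixing rate, the long range limit requires neither smoothness nor the neglect of backscattering. The evanescent field can be eliminated exactly, and the coupling of the propagating modes is governed by the Hadamard coefficients \eqref{C}. Small scale roughness only shifts the wavenumbers. In two dimensions the shift is given, up to constant factors and $O(\eps^2)$, by the $1/\eps$-Lipschitz minorant of the wall. It has the value predicted by second order perturbation theory exactly when $[\nu]<\infty$ and $\fm(\lambda)\to0$.

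\appendix
\section{Proof of Lemma \ref{red}}\label{apA}
\textbf{Coercivity.} Suppose \eqref{coer0} fails at $\eps=0$. Then there are $w_n$ of unit $H^1$ norm whose traces and projections tend to zero, with $\limsup\int(|\nabla w_n|^2-q|w_n|^2)\le0$. A weak limit lies in $H_0^1(\cD)$, is orthogonal to $\phi_1,\dots,\phi_N$ and has nonpositive energy, so it vanishes. Then $w_n\to0$ in $L^2$ and hence in $H^1$, a contradiction. For small $\eps$, map $\cD^-$ onto $\cD$ by a diffeomorphism that is $O(\eps)$ close to the identity in $C^1$. This changes each term by $O(\eps)\|w\|_{H^1}^2$, so \eqref{coer0} persists.

For $v\in\cV$, integration along normals gives
\begin{equation}\label{thin}
\int_{\partial\cD^-}|v|^2+\frac1\eps\int_\Lambda|v|^2\lesssim\eps\int_\Lambda|\nabla v|^2 .
\end{equation}
Since $\int_{\cD^-}v\phi_j^+=-\int_\Lambda v\phi_j^+$, inequality \eqref{coer} follows.

\medskip\noindent\textbf{Part (i).} Multiplication by Lipschitz functions of $z$ with bounded support preserves $\cV$ and $\cV_\Omega$. Also
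\[
\operatorname{Re}\fa(e^{\vartheta|z|}v,e^{-\vartheta|z|}v)=\fa(v,v)-\vartheta^2\|v\|_{L^2}^2,
\]
which is coercive on $\cV$ if $\gamma$ is small. By the Lax--Milgram lemma, a functional on $\cV_\Omega$ bounded by $b\|\cdot\|_{-\vartheta}$ equals $\fa(v,\cdot)$ for a unique $v\in e^{\vartheta|z|}\cV_\Omega$, and $\|v\|_\vartheta\lesssim b$. Apply this to $-\fa(S_0U,\cdot)$, and use $\|S_0U\|_{\pm\vartheta}\lesssim\eps^{1/2}|U|_{\pm\vartheta}$. Uniqueness for $\vartheta=2\gamma$ shows that $S$ does not depend on $\vartheta$.

The operators are measurable in $\nu$. Indeed, $H_0^1(\Omega^\eps)$ is spanned by those members of a fixed countable family of test functions whose supports lie in $\Omega^\eps$, and each such inclusion is an event.

\medskip\noindent\textbf{Part (ii).} Write $u=JU+v$ with $v\in e^{\gamma|z|}\cV$. The boundary condition says that $v-S_0U\in e^{\gamma|z|}\cV_\Omega$. Test functions in $H_0^1(\Omega)$ of bounded support are the sums $J\Phi+S_0\Phi+w$ with $w\in\cV_\Omega$. Testing with $w$ gives $v=SU$. Testing with $J\Phi+S_0\Phi$ gives $\fa(JU,J\Phi)+W(U,\Phi)=0$, which is \eqref{nonloc}.

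\medskip\noindent\textbf{Part (iii).} We may assume $r>2$. Let $v=SU-\hat SU$, and let $\zeta(z)$ be a cutoff equal to one for $|z|\le r-2$ and to zero for $|z|\ge r-1$. Then $\zeta v\in\cV_\Omega$. For $w\in\cV_\Omega$ we have $\zeta w\in\cV_\Omega\cap\cV_{\hat\Omega}$, so $\fa(v,\zeta w)=0$ and
\[
\fa(\zeta v,w)=\int\zeta'\,(v\,\partial_z\bar w-\bar w\,\partial_zv).
\]
The right side involves $v$ only for $|z|\ge r-2$. The Lax--Milgram estimate therefore gives $\|\zeta v\|_{2\gamma}\lesssim e^{-\gamma r}\|v\|_\gamma$, and $(1-\zeta)v$ obeys the same bound. Hence $\|v\|_{2\gamma}\lesssim\eps^{1/2}e^{-\gamma r}\|U\|_\gamma$. Now pair $v$ with $S_0\Phi$.

\medskip\noindent\textbf{Part (iv).} The $U_\eps$ converge in $L^2$ with weight $e^{-2\gamma|z|}$. By the bound in (i) with $\vartheta=2\gamma$, we may replace $U_\eps$ and $\Phi_\eps$ by fixed functions in $C_c^\infty$. For these, $W(U,\Phi)=\fa(SU,S\Phi)$ is Hermitian, so it suffices to take $\Phi=U$. Then
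\[
W(U,U)=\min\{\fa(v,v):v\in\cV,\ JU+v\in H_0^1(\Omega^\eps)\}.
\]
Put $I(g)=\iint g\,|\sum U_j\dn\phi_j|^2ds\,dz$. Every competitor satisfies $\nabla v=-\nabla JU$ almost everywhere on $\{y\le\eps h\}$. So \eqref{coer} gives $W(U,U)\ge\eps I(h)-O(\eps^2)$.

For the upper bound, let $g$ be Lipschitz with $h\le g\le2M$. Take $v=-\min(1,\eps g/y)\zeta(y)JU$, where $\zeta$ is a fixed cutoff equal to one near $y=0$. Since $JU/y$ is smooth near the wall, $v$ has $H^1$ norm $O(\eps)$ on $\{y>\eps g\}$. Its projections on the $\phi_l^+$ are $O(\eps)$ in $H^1(\RR)$, and we remove them using the $\xi_l$. Then $JU+v$ is Lipschitz and vanishes outside $\Omega^\eps$, so it lies in $H_0^1(\Omega^\eps)$. Thus $W(U,U)\le\eps I(g)+O(\eps^2)$. By (H1), $h$ is a decreasing limit of such functions $g$. \qed

\section{Proof of Proposition \ref{da}}\label{apB}
Give $GL(2N,\CC)$ a right invariant Riemannian distance. For a matrix $H$ let $D_Hf(P)=\frac d{d\tau}f(e^{\tau H}P)|_{\tau=0}$. Call $f$ \emph{regular} if $f$ and its iterated derivatives in fixed directions $H$ are bounded. The path $P(\cdot,z_0)$ has speed $O(\eps)$. The process $\bP^\eps$ solves a linear equation with bounded coefficients. So it and its inverse have moments of all orders, uniformly in $\eps$, and it is tight.

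\medskip\noindent\textbf{Step 1: finite range.} Define $F_\eps^r(z)$ like $F_\eps(z)$, with $\nu$ replaced by $-M$ outside the ranges $(z-r,z+r)$. It is stationary, centered and $\cF_{[z-r,z+r]}$-measurable. By Proposition \ref{ode}, $|F_\eps-F_\eps^r|\lesssim e^{-\gamma r}$.

It suffices to prove the proposition with $F_\eps^{r_\eps}$ in place of $F_\eps$, where $r_\eps=\eps^{-1/2}$. Indeed, the coefficients of the two equations differ by $O(\eps^{-1}e^{-\gamma r_\eps})$ in $L^1(0,L/\eps^2)$. If the new propagator is tight, Gronwall's lemma shows that the two are uniformly close in probability. We make this replacement. The new process still satisfies \eqref{Flim}, and has the local approximations $F_\eps^{\min(r,r_\eps)}$.

\medskip\noindent\textbf{Step 2: covariances.} Let $f$ be regular and $z\ge z_0$. Let $Z_1$ be a real coordinate of $\tF$, or a product of two such, at ranges at least $z+t$. Let $Z_2$ be $1$ or a real coordinate of $\tF(z)$. We claim that
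\begin{equation}\label{cov}
\big|\operatorname{Cov}\big(Z_1,\,Z_2f(P(z,z_0))\big)\big|\lesssim\bar\alpha(t):=\alpha(t/3)+e^{-\gamma t/3}.
\end{equation}
Put $r=t/3$. For $z'\le z$, replace $F_\eps(z')$ by its approximation of range $r+z-z'$. The resulting propagator $\hat P(z,z_0)$ is $\cF_{(-\infty,z+r]}$-measurable. Differentiating $\hat P(z,z')P(z,z')^{-1}$ in $z'$ gives
\[
|\hat P(z,z_0)P(z,z_0)^{-1}-\bI|\lesssim\int_{z_0}^ze^{C_0\eps(z-z')}\,\eps\, e^{-\gamma(r+z-z')}dz'\lesssim\eps e^{-\gamma r}.
\]
Now use the approximations of range $r$ in $Z_1$ and $Z_2$, and apply Ibragimov's inequality. This proves \eqref{cov}.

\medskip\noindent\textbf{Step 3: one increment.} For $f\in C_c^\infty(GL(2N,\CC))$ we show that
\begin{equation}\label{inc}
\EE f\big(P(z_1/\eps^2,z_0/\eps^2)\big)-\EE f\big(\bP^\eps(z_1,z_0)\big)\to0,\qquad\text{uniformly in }0\le z_0\le z_1\le L.
\end{equation}
All estimates are uniform, so we write them for $z_0=0$ and $z_1=L$, with $P(z)=P(z,0)$.

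Let $\cL^\eps(\zeta)$ be the generator of \eqref{sde}, and let $\Psi(\zeta,P)=\EE f(\bP^\eps(L,\zeta)P)$. With $\bP=\bP^\eps(L,\zeta)$ we have $D_H\Psi=\EE(D_{\bP H\bP^{-1}}f)(\bP P)$. Hence $\Psi$ and $\partial_\zeta\Psi=-\cL^\eps\Psi$ are regular, uniformly in $\eps$ and $\zeta$. The difference in \eqref{inc} equals
\[
\int_0^{L/\eps^2}\EE\Big[\big(\eps D_{\tF(z)}+\eps^2D_{\tG(z)}-\eps^2\cL^\eps(\eps^2z)\big)\Psi(\eps^2z,P(z))\Big]dz .
\]
Since $\tF(z)$ is centered and $P(0)=\bI$,
\[
\EE D_{\tF(z)}\Psi(\eps^2z,P(z))=\int_0^z\EE\Big[\big(\eps D_{\tF(z-t)}+\eps^2D_{\tG(z-t)}\big)D_{\tF(z)}\Psi(\eps^2z,P(z-t))\Big]dt .
\]
By \eqref{cov}, the two terms in the integrand are $O(\eps\bar\alpha(t))$ and $O(\eps^2\bar\alpha(t))$. We drop the second term and restrict the first to $t\le T$. The total error is $O(\eps+\int_T^\infty\bar\alpha)$.

For $t\le T$, replace $P(z-t)$ by $P(z-t-r_\eps)$, factor the expectation using \eqref{cov}, and then replace $P(z-t-r_\eps)$ by $P(z)$. For fixed $T$ the total error is $O(\eps^{1/2}+\bar\alpha(r_\eps))$. The ranges $z\le T+r_\eps$ are negligible. We are left with
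\[
\eps^2\int_0^{L/\eps^2}\EE\big[\big(\mathcal K(z)-\cL^\eps(\eps^2z)\big)\Psi(\eps^2z,P(z))\big]dz,\qquad
\mathcal K(z)=\int_0^T\EE\big[D_{\tF(z-t)}D_{\tF(z)}\big]dt+D_{\tG(z)} .
\]

The deterministic operator $\mathcal K(z)$ is a finite sum of fixed right invariant operators, multiplied by bounded constants and by exponentials $e^{i\varpi_\eps z}$. Each $\varpi_\eps$ is a difference $\beta_n^\eps-\beta_m^\eps$, or a sum of two such. The mean of any fixed derivative of $\Psi$ at $(\eps^2z,P(z))$ has $z$-derivative $O(\eps)$. Integration by parts therefore removes the terms with $\lim\varpi_\eps\ne0$.

In the remaining terms, $e^{i\varpi_\eps z}$ is exactly the phase that the conjugation in \eqref{sde} produces in $\cL^\eps(\eps^2z)$. We compute their coefficients from \eqref{Flim}, letting $\eps\to0$ and then $T\to\infty$, and using
\[
D_{H'}D_Hf(P)=f''(P)[H'P,HP]+f'(P)[HH'P].
\]
In the second order part, the symmetry of $f''$ turns $\int_0^\infty dt$ into $\frac12\int_\RR dt$. The convolutions with $\chi$ then disappear because $\int\chi=1$. This leaves one half of the covariance of $i\bs Y$. The first order part is diagonal because the $\beta_m$ are distinct. By \eqref{G}, its entries are
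\[
\int_0^\infty\!\!\iint\chi(a)\chi(b)\rho_m(t+a-b)\,da\,db\,dt+G_{mm}=\int\rho_m\Xi\,d\tau+G_{mm}=\operatorname{Re}\int_0^\infty\rho_m\,d\tau .
\]
These are the coefficients of $\cL^\eps$, which proves \eqref{inc}.

\medskip\noindent\textbf{Step 4: tightness.} Fix $\eta,\delta>0$. Cover an interval of length $\delta/\eps^2$ by a grid $z_0,\dots,z_n$ whose step $\tau$ is a small multiple of $\eta/\eps$, so that $P$ moves by at most $\eta$ in one step. Let $E_i$ be the event that $i$ is the first index with $\dist(P(z_i,z_0),\bI)>3\eta$. On $E_i$, either $\dist(P(z_n,z_0),\bI)>\eta$, or $i<n$ and $\dist(P(z_n,z_{i+1}),\bI)>\eta$. The last event and $E_i$ depend on ranges separated by $\tau-2r_\eps\ge\tau/2$. The $E_i$ are disjoint, so
\[
\PP\Big(\bigcup_iE_i\Big)\le2\max_i\PP\big(\dist(P(z_n,z_i),\bI)>\eta\big)+n\,\alpha(\tau/2).
\]
Since $\alpha$ is monotone and integrable, $\tau\alpha(\tau/2)\to0$. As $n=O(\tau)$, the last term tends to zero. By \eqref{inc} and the moment bounds on $\bP^\eps$, the first term has upper limit $o(\delta)$ for fixed $\eta$, uniformly in the interval. Summing over $O(1/\delta)$ intervals proves tightness.

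Finally, increments of $P(\cdot/\eps^2,0)$ over adjacent intervals are asymptotically independent. Indeed, removing gaps of length $3r_\eps$ changes them by $O(\eps^{1/2})$, and $\alpha(r_\eps)\to0$. Together with \eqref{inc}, this identifies the finite dimensional distributions of any limit. \qed

\section{Proof of Theorem \ref{disp}}\label{apC}
Write $\Omega=\Omega^\eps$, $k=k_j$, $\phi=\phi_j^+$ and $\cE=\cE_j$. Near a wall we regard $\phi$ as a function of $y$. Then $\phi'(y)=\phi'(0)+O(y^2)$, and $|\phi'|$ is bounded below in $\Lambda$. Let $K=\{y\le\eps h\}$ and $h^\lambda=M-\nu^\lambda$.

Define the stationary field $V$ by $v_j=\eps k^{-1/2}e^{ikz}V$, so that $V=-\phi/\eps$ on $K$. Let $\fB_\Omega$ be the form \eqref{B0} with $k$ in place of $\beta_j$ and with the integral taken over $\Omega\cap\{0<z<1\}$. Let $\|V\|_\Omega^2$ be the mean square $H^1$ norm on the same set. Put $Q_\eps=\fB_\Omega(V)$. Computing the energy on $K$ and using $\EE h=M$, we get
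\[
kw_j=\eps M\sum_s\big(\dn\phi(s)\big)^2+\eps^2Q_\eps+O(\eps^3),
\]
where the sum is over the two end points of $\cD^+$.

Let $Q_\eps^0$ be the value of $Q_\eps$ for $\nu\equiv0$, with the same $M$. In that case $Y=0$, $\Delta_j=0$ and $P(z/\eps^2,0)=e^{-i\bka^\eps z}+O(\eps)$. So Proposition \ref{da} gives $\bka^\eps\to0$ for $\nu\equiv0$. Subtracting the two instances of \eqref{beta}, we obtain in general
\begin{equation}\label{kQ}
\kappa_j^\eps=\Delta_j-\frac{Q_\eps-Q_\eps^0}{2k}+o(1).
\end{equation}

\medskip\noindent\textbf{Step 1: upper bound.} Let $g=h^\lambda$, with $\eta=\eps\lambda\le1$. We claim that
\begin{equation}\label{up}
Q_\eps\le\cE(g)+C_0\,\fm(\lambda)/\eta+C_0(\eps+\eta)\big(1+[g]^2\big).
\end{equation}
The field $V$ minimizes $\fB_\Omega$ among stationary fields $V'$ of finite energy such that $V'$ is orthogonal to the $\phi_l^+$ and $\phi+\eps V'$ is locally in $H^1_0(\Omega)$. To see this, take the mean of $\fa(v_j,\chi e^{ikz}(V'-V))=0$ and use \eqref{coer}.

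Define $\tilde g$ by $\tilde g\,\dn\phi_j=-\phi(\eps g)/\eps$. Then $|\tilde g-g|\lesssim\eps$ and $[\tilde g-g]\lesssim\eps[g]$. Transplant the minimizer for $\cE(\tilde g)$ to $\{y>\eps g\}$ by the map that is affine on each cross-section. This map is uniformly bi-Lipschitz, with Jacobian matrix $\bI+O(\eps+\eta)$. Extend the field by $-\phi/\eps$. Its projections on the $\phi_l^+$ have mean square $H^1(0,1)$ norm $\lesssim(\eps+\eta)^2(1+[g]^2)$, and we remove them using the $\xi_l$.

The result is a competitor. Its energy on $\{y>\eps g\}$ is $\cE(g)+O(\eps+\eta)(1+[g]^2)$. Its energy on $\{\eps h<y\le\eps g\}$ is $\lesssim\eps^{-1}\sum_s\EE(g-h)=\fm(\lambda)/\eta$. This proves \eqref{up}.

\medskip\noindent\textbf{Step 2: lower bound.} Apply \eqref{coer} to $v_j$ and subtract the energy on $K$. Using $w_j=O(\eps)$ and \eqref{thin}, we find
\begin{equation}\label{low0}
Q_\eps\ge c_0\|V\|_\Omega^2-C_0,\qquad \EE\int_{\Lambda\times(0,1)}|V|^2\lesssim\eps .
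\end{equation}
Now let $\lambda=1/\eps$ and $g=h^\lambda$. Let $\cN_\eps$ be the mean of $\int|\nabla V|^2$ over $\Omega\cap(\Lambda\times(0,1))$. We claim that
\begin{equation}\label{low}
\fm(\lambda)\lesssim\cN_\eps,\qquad [g]^2\lesssim\|V\|_\Omega^2 .
\end{equation}
Work at one wall. Put $u=\phi+\eps V$ and $I(z)=\int_{\eps h(z)}^{2M\eps}|\partial_yV|^2dy$. Since $u$ is locally an $H^1$ limit of functions supported in $\Omega$, its restriction to almost every line $z=$ const or $y=$ const is continuous and vanishes at all points of $K$ on that line.

Suppose $g(z)>h(z)$, and let $z'$ attain the maximum that defines $g(z)$. Then
\[
\ell:=\eps h(z')-\eps h(z)=\eps(g-h)(z)+|z-z'|.
\]
For $\eps h(z)+\ell/2<y<\eps h(z)+\ell$ we have $(y,z')\in K$. So the distance $r(y,z)$ from $(y,z)$ to $K$ along the $z$ direction is at most $\ell$, and $\ell\le1$. For these $y$, integration from the wall gives $|u(y,z)|\ge c_0\ell-\eps(\ell I(z))^{1/2}$, hence $\ell^2\lesssim|u|^2+\eps^2\ell I$. Divide by $\ell^2$ and integrate in $y$ to get
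\[
\eps(g-h)(z)\le\ell\lesssim\eps^2I(z)+\int_0^{2M\eps}\mathbf 1_{0<r\le1}\frac{|u|^2}{r^2}\,dy .
\]
For almost every $y$, Hardy's inequality on the gaps of $K$ gives
\[
\int_0^1\mathbf 1_{0<r\le1}\frac{|u|^2}{r^2}\,dz\le4\int_{-1}^2|\partial_zu|^2dz .
\]
Here $\partial_zu=\eps\partial_zV$, and it vanishes almost everywhere on $K$. Taking means proves the first bound in \eqref{low}.

For the second, let $V_g(z)=V(\eps g(z),z)$. The function $\eps g$ is $1$-Lipschitz, so the trace theorem gives $[V_g]^2\lesssim\|V\|_\Omega^2$. The function $f=\phi(\eps g)/\eps+V_g$ is the trace of $u/\eps$, so $|f|\lesssim g-h+\eps I$. Since $g$ is $\lambda$-Lipschitz and $|\phi'|$ is bounded below,
\[
|g(t)-g(0)|\lesssim|V_g(t)-V_g(0)|+\min(\lambda|t|,|f(0)|)+\min(\lambda|t|,|f(t)|).
\]
Use stationarity and the identity
\begin{equation}\label{min}
\int_\RR\min(\lambda|t|,b)^2\,t^{-2}dt=4\lambda b,\qquad b\ge0 .
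\end{equation}
This gives $[g]^2\lesssim\|V\|_\Omega^2+\fm(\lambda)+\cN_\eps$, and \eqref{low} follows.

\medskip\noindent\textbf{Step 3: the sharp lower bound.} Let $[\nu]<\infty$. We show that, along any sequence $\eps\to0$ on which $Q_\eps$ is bounded,
\begin{equation}\label{sharp}
Q_\eps\ge\cE(h)+c_0\,\fm(1/\eps)-o(1).
\end{equation}
Let $V_*$ be the minimizer for $\cE(h)$, and let $V_*^\eps$ be its affine transplant to $\cD^+\times\RR$. Put $Z=V-V_*^\eps$. By \eqref{low0}, $\|Z\|_\Omega$ is bounded. On $\partial\cD^-$ we have $V=-\phi(\eps h)/\eps+O((\eps I)^{1/2})$, which tends to $h\,\dn\phi_j$ in mean square. The same holds for $V_*^\eps$. So the trace of $Z$ on $\partial\cD^-$ tends to zero in mean square. By \eqref{low0}, so do its $L^2$ norm in the layer and its projections $\int_{\cD^-}Z\phi_l^+$.

The energy of $V_*^\eps$ in the layer tends to zero. Hence \eqref{coer0} gives $\fB_\Omega(Z)\ge\cN_\eps-o(1)$. Transplant $Z$ from $\cD^-$ to $\cD$. Any weak limit is stationary, with zero trace and zero projections, so it is $\fB_0$-orthogonal to $V_*$. Therefore the cross term in $\fB_\Omega(V_*^\eps+Z)$ tends to zero. Since $\fB_\Omega(V_*^\eps)\to\cE(h)$, the first bound in \eqref{low} gives \eqref{sharp}.

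\medskip\noindent\textbf{Step 4: conclusion.} By (H1), $f=h^\lambda-h\ge0$ tends to zero pointwise as $\lambda\to\infty$. Moreover,
\[
|f(t)-f(0)|\le\min(\lambda|t|,f(0))+\min(\lambda|t|,f(t))+\min\big(|h(t)-h(0)|,\,f(0)+f(t)\big).
\]
If $[\nu]<\infty$, then \eqref{min} and dominated convergence give
\begin{equation}\label{approx}
[h^\lambda-h]^2\lesssim\fm(\lambda)+o(1).
\end{equation}
Suppose also that $\fm\to0$. Choose $\eta\to0$ so slowly that $\lambda=\eta/\eps\to\infty$ and $\fm(\lambda)/\eta\to0$. Then $\cE(h^\lambda)\to\cE(h)$ by \eqref{approx}, and \eqref{up} and \eqref{sharp} give $Q_\eps\to\cE(h)$. In particular, $Q_\eps^0\to\cE(M)$.

Part (i) now follows from \eqref{kQ}, \eqref{up} with $\eta=1$, \eqref{low0} and \eqref{low}. Part (ii) follows from (i), using Fatou's lemma when $[\nu]=\infty$ and \eqref{approx} otherwise.

For (iii), the minimizer for the constant $M$ is deterministic. The mean of the minimizer for $\nu$ has zero trace and zero projections, so the two minimizers are $\fB_0$-orthogonal. Thus $\cE(h)=\cE(M)+\cE(\nu)$, and \eqref{kQ} becomes
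\[
\kappa_j^\eps=\kappa_j-\frac{Q_\eps-\cE(h)}{2k}+o(1).
\]
By \eqref{sharp}, $\limsup\kappa_j^\eps\le\kappa_j$, and convergence to $\kappa_j$ forces $\fm\to0$. The converse was proved above. \qed

\begin{thebibliography}{99}
\bibitem{ABG} R. Alonso, L. Borcea and J. Garnier, \emph{Wave propagation in waveguides with random boundaries}, Commun. Math. Sci., 11 (2013), 233--267; arXiv:1111.1118.
\bibitem{BF} F. G. Bass and I. M. Fuks, \emph{Wave Scattering from Statistically Rough Surfaces}, Pergamon, 1979.
\bibitem{BG} L. Borcea and J. Garnier, \emph{Paraxial coupling of propagating modes in three-dimensional waveguides with random boundaries}, Multiscale Model. Simul., 12 (2014), 832--878.
\bibitem{BGW} L. Borcea, J. Garnier and D. Wood, \emph{Transport of power in random waveguides with turning points}, arXiv:1702.03921.
\bibitem{Do} J. Doppler et al., \emph{Reflection resonances in surface-disordered waveguides: strong higher-order effects of the disorder}, New J. Phys., 16 (2014), 053026.
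\bibitem{GS} J. Garnier and K. S{\o}lna, \emph{Effective transport equations and enhanced backscattering in random waveguides}, SIAM J. Appl. Math., 68 (2008), 1574--1599.
\bibitem{Go} C. Gomez, \emph{Wave propagation in underwater acoustic waveguides with rough boundaries}, Commun. Math. Sci., 13 (2015), 2005--2052.
\bibitem{Ib} I. A. Ibragimov, \emph{Some limit theorems for stationary processes}, Theory Probab. Appl., 7 (1962), 349--382.
\bibitem{Ki} K. Kirchg\"assner, \emph{Wave-solutions of reversible systems and applications}, J. Differential Equations, 45 (1982), 113--127.
\bibitem{Ko} V. Kozlov, \emph{On the Hadamard formula for nonsmooth domains}, J. Differential Equations, 230 (2006), 532--555.
\bibitem{LLN} S. Lalley, G. Lawler and H. Narayanan, \emph{A geometric interpretation of half-plane capacity}, arXiv:0909.0488.
\bibitem{OY} H. Oodaira and K. Yoshihara, \emph{Functional central limit theorems for strictly stationary processes satisfying the strong mixing condition}, K\=odai Math. Sem. Rep., 24 (1972), 259--269.
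\bibitem{PK} G. Papanicolaou and W. Kohler, \emph{Asymptotic theory of mixing stochastic ordinary differential equations}, Comm. Pure Appl. Math., 27 (1974), 641--668.
\bibitem{RW} S. Rohde and C. Wong, \emph{Half-plane capacity and conformal radius}, arXiv:1201.5878.
\bibitem{SV} C. Sadel and B. Vir\'ag, \emph{A central limit theorem for products of random matrices and GOE statistics for the Anderson model on long boxes}, arXiv:1411.1040.
\end{thebibliography}
\end{document}
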